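\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{theoremA}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\PSL}{\mathrm{PSL}_2(\mathbb C)}
\newcommand{\calT}{\mathcal T}
\newcommand{\calL}{\mathcal L}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\ii}{^{-1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Ext}{Ext}

\title{On intersections of Schottky and quasi-Fuchsian subgroups}
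\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H,K$ be Schottky or quasi-Fuchsian subgroups of a Kleinian group $G$. We bound $\rank(H\cap K)$ by a function of $\rank H$ and $\rank K$ that does not depend on $G$. This function is at least exponential, even for a single closed hyperbolic $3$-manifold, and no such function exists in dimension four.
\end{abstract}

\maketitle

\section{Introduction}

Howson \cite{How} bounded the rank of the intersection of two subgroups of a free group in terms of their ranks. The sharp bound, due to Friedman \cite{Fri} and Mineyev \cite{Min}, is bilinear and does not involve the ambient group. The same holds in surface groups \cite{Som,AJ}. In a Kleinian group, the intersection of two convex cocompact subgroups is finitely generated \cite{SS}.

Lazarovich and Munro \cite{LM} recently proved that torsion-free locally quasiconvex subgroups of ranks $r_1,r_2$ in a hyperbolic group $G$ intersect in a subgroup of rank at most $r(r_1,r_2,G)$. They ask whether, for subgroups of $\mathrm{Isom}(\bbH^d)$, the dependence on $G$ can be replaced by a dependence on $d$. This article answers their question for free groups and closed surface groups.

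A convex cocompact subgroup of $\PSL$ is \emph{Schottky} if it is free and non-abelian, and \emph{quasi-Fuchsian} if it is isomorphic to the group of a closed orientable surface of genus at least two. Such groups are locally quasiconvex. Two examples show what a positive answer must assume. First, the two groups must generate a discrete group.

\begin{example}
Let $H$ be a torsion-free cocompact arithmetic Fuchsian group. Let $t$ be a hyperbolic element of its commensurator with no nontrivial power in $H$, and let $a\in H$ share no fixed point with $t$. For large $n$ the group $K=\langle a^n,t^n\rangle$ is Schottky. The subgroup $H\cap K$ of the free group $K$ is nontrivial, commensurated and of infinite index, so it is infinitely generated.
\end{example}

Second, the dimension must be at most three. The next example is a finite-order version of a construction of Susskind \cite{Sus}.

\begin{example}\label{ex:four}
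Let $H=\langle a,b\rangle$ be a Schottky group of $\bbH^2\subset\bbH^4$, and let $\theta$ be a rotation of order $m$ about $\bbH^2$. Then $K=\langle a,b\theta\rangle$ is free and convex cocompact, and $\langle H,K\rangle=H\times\bbZ/m$ is discrete. The intersection has index $m$ in $H$, so its rank is $m+1$.
\end{example}

These are the only obstructions. Write $\overline{\rank}\,L=\max(\rank L-1,0)$.

\begin{theoremA}\label{thm:main}
For every $r$ there is $C=C(r)$ with the following property. If $G<\PSL$ is discrete and each of $H,K\le G$ is Schottky or quasi-Fuchsian of rank at most $r$, then
\[\sum_{HgK\in H\backslash G/K}\overline{\rank}\,(H\cap gKg\ii)\le C.\]
\end{theoremA}

The group $G$ may have torsion, cusps and arbitrarily short geodesics. The main step is a uniform version of the covering theorem of Thurston and Canary \cite{Can}, which also has the following consequence.

\begin{theoremA}\label{thm:height}
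For every $r$ there is $C=C(r)$ such that, for $G$ and $K$ as above, any three distinct points of $\partial\bbH^3$ lie in the limit set of $gKg\ii$ for at most $C$ cosets $gK$.
\end{theoremA}

In particular a non-elementary subgroup of $G$ lies in at most $C$ conjugates of $K$. For a quasiconvex subgroup of a hyperbolic group, a bound depending on the pair is given in \cite{GMRS}.

One might expect Theorem~\ref{thm:main} to hold with a bilinear bound, as it does in free groups. In fact there is no polynomial bound, either here or in the theorem of \cite{LM}.

\begin{theoremA}\label{thm:exp}
There are a closed hyperbolic $3$-manifold group $G$, a Schottky subgroup $H\le G$ of rank two and $\lambda>1$ such that, for all large $r$, some quasi-Fuchsian $K\le G$ of rank at most $r$ has $\rank(H\cap K)\ge\lambda^r$.
\end{theoremA}

The proof in \cite{LM} rests on carrier graphs that are quasigeodesic with constants depending on the rank and on $G$. No such constants exist when $G$ varies, because convex cores of bounded rank can contain arbitrarily long product regions. Biringer and Souto \cite{BS} describe these cores under a lower bound on the injectivity radius. We do not assume such a bound, and we do not describe the core. We only count how often it passes over a thick point of $\bbH^3/G$.

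Section~\ref{sec:hulls} collects what follows from the bound on the area of the boundary of a convex core. In Section~\ref{sec:pants} we sweep out the core by pants moves, as in Brock \cite{Bro}, and prove the covering theorem. Starting from a point over which the core passes, we enlarge a subgroup boundedly many times, each time in one of boundedly many ways. Enlarging a subgroup by elements that are short relative to its convex hull is an idea from \cite{KW,BS}. In Section~\ref{sec:int} we deduce Theorems~\ref{thm:main} and~\ref{thm:height}. In Section~\ref{sec:counter} we prove Theorem~\ref{thm:exp} by running a binary counter in a cover of a surface bundle.

\section{Hulls}\label{sec:hulls}

Until Section~\ref{sec:counter} we fix a discrete group $G<\PSL$. A subgroup of $G$ is \emph{admissible} if it is Schottky or quasi-Fuchsian. Finitely generated non-abelian subgroups of admissible groups are admissible. A quantity is \emph{bounded} if it is at most a constant depending only on the ranks of the given groups and on the given parameters $R,B\ge1$. Such constants never depend on $G$.

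For admissible $K$, let $\Lambda(K)$ be the limit set, $\Hull(K)\subset\bbH^3$ its convex hull, and $N_K=\bbH^3/K$. The boundary of the core $\Hull(K)/K$ is a hyperbolic surface of area $4\pi|\chi(K)|$, where a planar core is counted on both sides. A point $z$ is \emph{$R$-deep} in $\Hull(K)$ if the ball $B(z,R)$ lies in $\Hull(K)$. Let $\calT(K)$ be the set of centers of ideal triangles with vertices in $\Lambda(K)$.

Fix $\epsilon_0$ smaller than the Margulis constant. In an elementary discrete group, all elements of order at least $7$, including those of infinite order, have the same fixed points at infinity. So the points moved less than $\epsilon_0$ by such an element of $G$ form a disjoint union of horoballs and round neighborhoods of geodesics. Discard those of radius at most $3$ and shrink the others by $1$. We call the resulting open convex sets \emph{tubes}. They are at distance at least $2$ from each other, and each is the $1$-neighborhood of a convex set. A point is \emph{thick} if it lies in no tube, and \emph{$R$-thick} if it is within $R$ of a thick point.

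\begin{lemma}\label{lem:thick}
\begin{enumerate}[label=(\alph*)]
\item Boundedly many elements of $G$ move a given $R$-thick point by at most $R$. Hence the displacement of an element of infinite order at such a point is bounded below.
\item If two non-commuting elements of an admissible group $K$ move $z$ by at most $R$, then $z$ is $R$-thick and at bounded distance from $\calT(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Within $R+3$ of the point lies a point moved at least $\epsilon_0$ by every element of order at least $7$. A nontrivial isometry close to the identity has order at least $7$. So the elements in question form a uniformly discrete subset of a fixed compact set.

(b) If $z$ is not $R$-thick, then both elements preserve a tube, and so they commute. For the second assertion fix $z$. The pairs in question form a relatively compact set, and every limit of them generates a non-elementary discrete group \cite{JK}. Such a group has three distinct loxodromic fixed points, and these persist for nearby pairs.
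\end{proof}

\begin{lemma}\label{lem:boundary}
Let $K$ be admissible. Consider the points that are within $R$ of $\calT(K)$, are not $R$-deep in $\Hull(K)$, and are moved at most $1$ by at most $R$ elements of $K$. They are covered by boundedly many $K$-orbits of unit balls.
\end{lemma}

\begin{proof}
Let $z$ be such a point, and let $D$ be the disc inscribed in an ideal triangle of $\Hull(K)$ centered within $R$ of $z$. Some half-space disjoint from the hull comes within $R$ of $z$. It contains a point $p$ within $R+3$ of $z$, at distance at least $1$ from the hull and at least $1/2$ from the plane of $D$. Seen from $p$, the disc subtends a definite solid angle, and every segment from $p$ to $D$ meets $\partial\Hull(K)$. So $\partial\Hull(K)$ has definite area in a bounded ball about $z$.

Choose a maximal family of such points that is $1$-separated in $N_K$. By the last hypothesis, the $K$-translates of their balls have bounded overlap. The area of the boundary of the core now bounds the size of the family.
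\end{proof}

The next lemma uses that the thick part of a hyperbolic $3$-manifold is connected. We identify functions on $N_K$ with their lifts to $\bbH^3$.

\begin{lemma}\label{lem:bv}
Let $K$ be admissible, let $u$ be a compactly supported function on $N_K$ of total variation $A$, and let $z$ be $R$-thick. Then $\int_{B(z,1)}|u|\le C(R)A$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:thick}, the ball projects into the part of $N_K$ of injectivity radius at least some small $\epsilon=\epsilon(R)$. This part is connected and non-compact. Take a maximal $\epsilon/10$-separated set in it, and the $\epsilon/2$-balls about its points. Each ball is joined to a ball on which $u=0$ by a chain of distinct balls whose consecutive centers are within $\epsilon/4$. By the Poincar\'e inequality, the means of $|u|$ on consecutive balls differ by at most a constant times the variation of $u$ on their union. The balls have bounded overlap, so we may sum along the chain. Finally, boundedly many of the balls cover $B(z,1)$.
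\end{proof}

\begin{lemma}\label{lem:deep}
Let $L\le K$ be admissible. There is $R'=R'(R,\rank L)$ as follows. If $z$ is $R$-thick and $R'$-deep in $\Hull(L)$, and $J\le K$ is generated by elements moving $z$ by at most $R$, then $J\cap L$ has finite index in $J$.
\end{lemma}

\begin{proof}
Let $u(x)$ be the number of cosets $L\gamma\subset K$ with $\gamma x\in\Hull(L)$. This is a compactly supported function on $N_K$ of variation at most $4\pi|\chi(L)|$. By Lemma~\ref{lem:bv}, the point $\gamma z$ is $1$-deep in $\Hull(L)$ for at most $n=n(R,\rank L)$ cosets $L\gamma$. Put $R'=nR+1$. In the Schreier graph of $J\cap L$ in $J$, the ball of radius $n$ then has at most $n$ vertices. So the graph is finite.
\end{proof}

We also need to control the long thin parts of a hull, which are the thin $1$-handles of \cite{Bow,BS}. Fix a large universal constant $D_0$.

\begin{definition}
Suppose $\Lambda(K)=\Lambda_+\sqcup\Lambda_-$ is a partition into non-empty closed sets whose convex hulls are at least $D_0$ apart. The shortest segment between these hulls is a \emph{bridge} of $K$.
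\end{definition}

\begin{lemma}\label{lem:bridge}
There is a universal constant $R_0$ such that every admissible $K$ satisfies the following.
\begin{enumerate}[label=(\alph*)]
\item The endpoints of a bridge are within $R_0$ of $\calT(K)$, and a unit ball meets at most $R_0$ bridges.
\item A point $p\in\Hull(K)$ with $d(p,\calT(K))\ge R_0$ is not $1$-deep and is within $1/10$ of a bridge. Every geodesic from $p$ to $\calT(K)$ passes within $R_0$ of an endpoint of this bridge.
\item Any two points of $\calT(K)$ are joined by a concatenation of bridges and of paths in $\Hull(K)$ that stay within $R_0$ of $\calT(K)$.
\item There are boundedly many $K$-orbits of bridges.
\end{enumerate}
\end{lemma}

\begin{proof}
Here ``near'' means within a universal distance.

(a) The endpoint in the hull of $\Lambda_+$ is near a geodesic with both ends in $\Lambda_+$, and near every geodesic from $\Lambda_+$ to $\Lambda_-$. So it is near $\calT(K)$. Call a point of a bridge \emph{inner} if it is at least $D_0/2$ from both endpoints. Seen from within distance $1$ of an inner point, the sets $\Lambda_\pm$ lie in two small, nearly antipodal discs. Hence inner points of distinct bridges are at least $1$ apart. Every point of a bridge is within $D_0/2$ of an inner point, which gives the count.

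(b) Let $s=d(p,\calT(K))$ be large. Among any three limit points, two make an angle $O(e^{-s})$ at $p$. So $\Lambda(K)$ lies in two discs of visual radius $O(e^{-s})$. Since $p\in\Hull(K)$, both discs are needed and they are nearly antipodal. This partition has a bridge, and $\Hull(K)\cap B(p,1)$ lies within $O(e^{-s})$ of it. Every ideal triangle has two vertices in the same part, so its center is near the hull of that part. A geodesic from $p$ to this center passes near the corresponding endpoint.

(c) Let $R_1$ be a constant for which (b) holds, and follow the geodesic between the two points. Along a maximal subsegment at distance at least $R_1$ from $\calT(K)$, the partition in (b) is constant. The ends of the subsegment are near endpoints of the bridge. So (c) holds once $R_0$ is large compared to $R_1$.

(d) An endpoint of a bridge is not $D_0$-deep. Bridges have trivial stabilizers in $K$, so by (a) at most $R_0$ elements move an endpoint by at most $1$. Now apply Lemma~\ref{lem:boundary} and (a).
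\end{proof}

\section{Pants moves}\label{sec:pants}

In this section we prove the covering theorem.

\begin{theoremA}\label{thm:cover}
If $K\le G$ is admissible and $y$ is $R$-thick, then $gy$ is $1$-deep in $\Hull(K)$ for at most $C(R,\rank K)$ cosets $Kg$.
\end{theoremA}

Fix $y$. We regard Lipschitz chains as currents, so degenerate chains are zero. A null-homologous $2$-cycle $Z$ in $N_K$ is the boundary of a unique compactly supported integer-valued function $u_Z$, whose variation is at most the area of $Z$. Put
\[\Phi(Z)=\sum_{Kg\in K\backslash G}\int_{B(gy,1)}u_Z=\int_{N_K}u_Zw,\qquad w(x)=\#\{g\in G: d(x,gy)\le1\}.\]
The function $w$ is $G$-invariant, and bounded by Lemma~\ref{lem:thick}. So $\Phi(Z)$ is bounded if $Z$ bounds a chain of bounded volume, and it does not change when $Z$ is projected to $N_{K'}$ for an admissible $K'\ge K$. We write $Z\approx Z'$ if the two cycles are homologous and $\Phi(Z-Z')$ is bounded in absolute value. To prove Theorem~\ref{thm:cover}, it suffices to show that the boundary of the core is $\approx0$.

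Let $\Sigma$ be a closed oriented surface of genus $k$, where $2\le k\le\rank K$, and let $\rho:\pi_1\Sigma\to K$ be surjective. The \emph{$\rho$-length} of a curve is the translation length of its image. A \emph{move} on a pants decomposition replaces a curve $\alpha$ by a curve $\alpha'$ that crosses it minimally. Its \emph{support} is the one-holed torus or four-holed sphere filled by $\alpha$ and $\alpha'$. We use the following \emph{standard generators}:
\begin{itemize}
\item for a pair of pants, $a_1,a_2$ such that $a_1,a_2,(a_1a_2)\ii$ represent the oriented boundary curves;
\item for a move in a torus, $a_1,a_2$ representing $\alpha,\alpha'$;
\item for a move in a sphere, $a_1,a_2,a_3$ such that $a_1,a_2,a_3,(a_1a_2a_3)\ii$ represent the boundary curves and $a_1a_2,a_2a_3$ represent $\alpha,\alpha'$.
\end{itemize}

\begin{definition}
A \emph{$B$-site} of a pair of pants, or of a move, is a point of $\bbH^3$ displaced at most $B$ by the images of some system of standard generators. A pants decomposition is \emph{$B$-short} if each of its pairs of pants has a $B$-site.
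\end{definition}

A $B$-site of a move is a $3B$-site of the old and new pairs of pants in its support. By \cite[Theorem~1.4]{BF}, if isometries $a_i$ and all products $a_ia_j$ have translation length at most $B$, then some point is displaced at most $B+O(1)$ by every $a_i$. For standard generators, the $a_i$ and the $a_ia_j$ with $i\neq j$ represent simple curves. So bounds on the $\rho$-lengths of these curves provide sites.

Given a pair of pants with a site $z$, let $a,b$ be the images of its generators. Take the geodesic triangle $[z,az,abz]$ in $N_K$. Along each of its three sides attach the annulus swept out by projecting that loop orthogonally to its closed geodesic. We omit the annulus if the loop is trivial. Each annulus has area at most the length of its loop. Summing over a $B$-short pants decomposition $P$ gives a cycle $Z(P)$ of bounded area in the class $\rho_*[\Sigma]$. A pair of pants with a boundary curve in $\ker\rho$ contributes zero, since its triangle is degenerate and its annuli cancel.

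\begin{lemma}\label{lem:cycles}
\begin{enumerate}[label=(\alph*)]
\item Up to $\approx$, the cycle $Z(P)$ does not depend on the choice of generators and $B$-sites.
\item Let $\sigma$ be a hyperbolic metric on $\Sigma$ and $f:(\Sigma,\sigma)\to N_K$ a $1$-Lipschitz map inducing $\rho$. If the curves of $P$ have $\sigma$-length at most $B$, then $f\approx Z(P)$.
\item Let $P'$ be obtained from $P$ by a move with support $S$ and a $B$-site. For any $Z(P)$ built from $3B$-sites there is such a $Z(P')$ for which $u_{Z(P')-Z(P)}$ vanishes on $B(gy,1)$, unless $gy$ is a $B'$-site of a pair of pants of $P$ in $S$. Here $B'$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Projecting a $2$-cycle in $\bbH^3/\langle a\rangle$ to the closed geodesic, or coning a $2$-cycle in $\bbH^3$ to one of its points, sweeps out a chain whose volume is at most the area of the cycle.

(a) Up to conjugation a pair of pants has finitely many systems of standard generators. So the triangles for two choices differ by the boundary of boundedly many geodesic tetrahedra, and by straight annuli joining loops that represent the same curve. Each straight annulus consists of two geodesic triangles. With the projection annuli it forms a cycle of bounded area that lifts to $\bbH^3$ or to a cyclic quotient. Thus the difference bounds a chain of bounded volume.

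(b) Cut each pair of pants of $\sigma$ along three loops of bounded length, with a common basepoint, into a triangle and three annuli. The image of the basepoint gives a site. The image of each loop and its straightening cobound a cone of bounded area. So $f-Z(P)$ is a sum of cycles of bounded area, one for each pair of pants and one for each curve, and each lifts to $\bbH^3$ or to a cyclic quotient.

(c) First replace the site $z$ of each pair of pants in $S$ by the site $z'$ of the move. Then build the new pairs of pants at $z'$. In both steps the difference is filled as in (a), since there are only two types of moves. The filling lies in the convex hull of boundedly many points: translates of $z,z'$ by words of bounded length, and their projections to the axes of such words. Modulo $K$, it therefore lies within bounded distance of $[z,z']$ and of perpendiculars $[x,p]$. Here $x$ is one of these translates, and $p$ is on the axis of an element $a$ that displaces $x$ boundedly.

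The points of $[z,z']$ are sites with a bounded constant, by convexity of displacement. If $a$ has complex length $\ell+i\vartheta$, its displacement $d$ at distance $s$ from the axis satisfies
\[\sinh^2(d/2)=\sinh^2(\ell/2)\cosh^2s+\sin^2(\vartheta/2)\sinh^2s.\]
So it decays exponentially along $[x,p]$. By Lemma~\ref{lem:thick}, only a bounded initial part of $[x,p]$ can be within a given distance of $Gy$.
\end{proof}

\begin{lemma}\label{lem:connect}
Let $c$ be a possibly empty multicurve whose curves have $\rho$-length at most $B$. There is a bounded $B'$ such that $c$ extends to a $B'$-short pants decomposition, and any two $B$-short pants decompositions $P,P'\supset c$ are joined by moves that have $B'$-sites and remove no curve of $c$.
\end{lemma}

\begin{proof}
We first construct a path of Riemannian metrics $\mu_t$ on $\Sigma$ such that:
\begin{itemize}
\item the area of $\mu_t$ is at most a bounded constant $A$;
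\item the $\mu_t$-length of every closed curve is at least its $\rho$-length;
\item each curve of $c$ has a collar of width $1$, and so does each curve of $P$ at the start and each curve of $P'$ at the end.
\end{itemize}

Choose a smooth path of metrics in which the curves of $c$ are cores of fixed flat cylinders of circumference and height $1$. Require the same of $P$ at the start and of $P'$ at the end. Stretch the cylinders of $c$ to a large height $M$ throughout. Then extend the path at its two ends by gradually stretching the other cylinders of $P$, respectively $P'$, to height $M$. Call the result $m_t$, and let $f_t:(\Sigma,m_t)\to N_K$ be the harmonic map inducing $\rho$. It is unique and varies continuously in $C^1$ \cite{EL}. Its pullback metric is dominated by a hyperbolic metric \cite[Section~2]{DT}, so it has area at most $2\pi|\chi(\Sigma)|$.

Consider a cylinder of height $h$ whose core has $\rho$-length $\ell$. If $\ell(s)\ge\ell$ is the length of the image of the circle at height $s$, then the energy of $f_t$ on the cylinder is at least $\frac12\int\ell(s)^2ds$. A comparison map sending the cylinders onto closed geodesics has energy at most $E_0+\frac12\sum h\ell^2$, with $E_0$ independent of $t$ and $M$. So on a cylinder of height $M$ the mean of $\ell(s)^2$ is at most $\ell^2+2E_0/M$. Take $M\ge 2E_0$.

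On each cylinder of height $M$ let $\eta(s)$ rise smoothly from $0$ to $1$, with $\eta'$ compactly supported and $|\eta'|\le2/M$. Define $\mu_t$ as the pullback metric of $f_t$, plus a small multiple of $m_t$, plus the terms $d\eta^2$. The terms for $P\setminus c$ are scaled down to zero before their cylinders start to shrink, and symmetrically for $P'\setminus c$. Each term adds at most $1+\int|\eta'(s)|\ell(s)\,ds$ to the area, which is bounded. This gives the path.

In the conformal class of $\mu_t$, a curve with a collar of width $1$ has extremal length at most $A$, and every simple curve $\gamma$ has $\rho$-length at most $\sqrt{A\Ext(\gamma)}$. Let $\sigma_t$ be the hyperbolic metric in this class. A simple curve of $\sigma_t$-length $l$ satisfies $l/\pi\le\Ext\le le^{l/2}/2$ \cite{Mas}. So the curves with collars have bounded $\sigma_t$-length, and simple curves of bounded $\sigma_t$-length have bounded $\rho$-length.

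By Bers' theorem, $c$ extends to a pants decomposition of bounded $\sigma_t$-length for each $t$. The same construction with a single metric, using only the cylinders of $c$, proves the first assertion. For the second, continuity in $t$ reduces us to joining $Q,Q'\supset c$ that have bounded length in the same $\sigma_t$. They have bounded intersection number by the collar lemma, so there are boundedly many such pairs up to homeomorphism. For each pair fix a sequence of moves preserving $Q\cap Q'$ \cite{HT}, with standard generators. Each of the finitely many curves involved belongs to $Q\cap Q'$ or is homotopic to a fixed edge path in the graph $Q\cup Q'$. So it has bounded $\sigma_t$-length, and the moves have bounded sites.
\end{proof}

\begin{definition}
A multicurve $m$ is \emph{good} if, for each component $Y$ of $\Sigma\setminus m$, the map $\rho$ is injective on $\pi_1Y$, and its image $L$ has $L\cap\gamma L\gamma\ii$ abelian for all $\gamma\in K\setminus L$.
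\end{definition}

The next proposition is the heart of the argument. Its bound does not depend on the number of moves.

\begin{proposition}\label{prop:chain}
Let $P_0,\dots,P_n$ be $B$-short pants decompositions containing a multicurve $c$, where $P_{i+1}$ is obtained from $P_i$ by a move that has a $B$-site and removes $\alpha_i$. Suppose that
\begin{enumerate}[label=(\roman*)]
\item $\rho$ is injective on each component of $\Sigma\setminus c$, or
\item $c\cup\alpha_i$ is good for every $i<n$.
\end{enumerate}
Then $Z(P_0)\approx Z(P_n)$.
\end{proposition}

\begin{proof}
Let $S_i$ be the support of the $i$th move, and choose the cycles $Z(P_i)$ and the constant $B'$ by Lemma~\ref{lem:cycles}(c). Call a coset $Kg$ \emph{active} if $gy$ is a $B'$-site of a pair of pants of $P_i$ in $S_i$, for some $i<n$. Only active cosets contribute to $\Phi(Z(P_n)-Z(P_0))$, and each contributes a bounded amount by Lemma~\ref{lem:bv}. So it suffices to bound their number.

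We define lists $\calL_0\subset\calL_1\subset\cdots$ of subgroups of $G$. Let $\calL_0$ consist of the subgroups generated by sets of elements moving $y$ by at most $B'$. Let $R'$ be given by Lemma~\ref{lem:deep} for the parameter $3B$ and ranks at most $2k$. For each admissible $L\in\calL_j$ of rank at most $2k$, let $F(L)$ be the set of points that are not $R'$-deep in $\Hull(L)$ and are moved at most $3B$ by two non-commuting elements of $L$. By Lemmas~\ref{lem:thick} and~\ref{lem:boundary}, $F(L)$ is covered by the $L$-translates of unit balls about boundedly many $(3B+1)$-thick points $z_1,z_2,\dots$. To obtain $\calL_{j+1}$, add all groups generated by such an $L$ and a subset of
\[\{\gamma\in G: d(z_p,\gamma z_q)\le B+2\text{ for some }p,q\}.\]
This set has bounded size by Lemma~\ref{lem:thick}. Hence $\calL=\calL_{3k-3}$ has bounded size.

\begin{claim}\label{cl:list}
If $Kg$ is active, then there are $m\subset P_n$, a component $Y$ of $\Sigma\setminus m$ and a $K$-conjugate $A$ of $\rho(\pi_1Y)$ such that $A$ is admissible and $g\ii Ag\in\calL$.
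\end{claim}

\begin{proof}
Conjugating $K$ and $\rho$ by $g\ii$, we may assume $g=1$. Start at the time $i$ given by activity, with $Y$ the open pair of pants of which $y$ is a site. For a suitable basepoint, $\rho(\pi_1Y)$ belongs to $\calL_0$. It is non-abelian under either hypothesis.

Now perform the moves $j=i,\dots,n-1$. Whenever $\alpha_j$ is on the frontier of $Y$, replace $Y$ by $Y'=Y\cup S_j$. Then $Y$ remains a component of the complement of part of the current pants decomposition, and it grows at most $3k-3$ times. It suffices to show that if $L=\rho(\pi_1Y)$ belongs to $\calL_s$, then $L'=\rho(\pi_1Y')$ belongs to $\calL_{s+1}$.

We have
\begin{equation}\label{eq:mal}
L\cap\gamma L\gamma\ii\text{ is abelian for all }\gamma\in L'\setminus L.
\end{equation}
Under (i), this holds because $\pi_1Y$ is a vertex group in a cyclic splitting of $\pi_1Y'$. Under (ii), apply the same remark inside the component of $\Sigma\setminus(c\cup\alpha_j)$ containing $Y$, and use goodness for elements outside the group of that component.

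Take the lift of $Y$ to the universal cover that is stabilized by $\pi_1Y$, and a lift of $S_j$ that overlaps it. Let $J\le L'$ be the image of the stabilizer of the latter, and $z$ the corresponding $B$-site. If $Y\cap S_j$ is one pair of pants, put $t=1$. Otherwise it consists of two pairs of pants, and we let $t\in L'$ be the image of a deck transformation taking the lift of $Y$ to its neighbor across the lift of $\alpha_j$. In both cases $L'=\langle L,J,t\rangle$. Moreover, each of $J\cap L$ and $J\cap tLt\ii$ contains two non-commuting elements moving $z$ by at most $3B$.

Suppose $z$ is $R'$-deep in $\Hull(L)$. By Lemma~\ref{lem:deep}, $J\cap L$ has finite index in $J$, so \eqref{eq:mal} gives $J\le L$. Then $L\cap tLt\ii$ is non-abelian, so $t\in L$ and $L'=L$. The same argument applies if $z$ is $R'$-deep in $t\Hull(L)$.

Otherwise $z$ and $t\ii z$ lie in $F(L)$. So they are within $1$ of $lz_p$ and $l'z_q$, respectively, for some $l,l'\in L$. Then $L'=\langle L,l\ii Jl,l\ii tl'\rangle$ belongs to $\calL_{s+1}$.
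\end{proof}

There are boundedly many subsurfaces $Y$ in Claim~\ref{cl:list}. Fix one conjugate $A$ for each. Every active coset then has a representative $g$ with $g\ii Ag\in\calL$ for one of these $A$. Given $A$ and $g\ii Ag$, the element $g$ is determined up to the normalizer $N$ of $A$ in $G$. The group $N$ is discrete and has the same domain of discontinuity $\Omega$ as $A$. The surface $\Omega/A$ has hyperbolic area $4\pi|\chi(A)|$, and the orbifold $\Omega/N$ has area at least $\pi/21$. So $[N:A]\le84|\chi(A)|$, and there are boundedly many active cosets.
\end{proof}

For Schottky groups we must also deal with multicurves that are not good.

\begin{proposition}\label{prop:handle}
Let $\Sigma$ bound a handlebody $V$, and let $\rho$ be induced by an isomorphism $\pi_1V\to K$. Then $Z(P)\approx0$ for every $B$-short $P$. Consequently $f\approx0$ for every $1$-Lipschitz map $f$ from a hyperbolic structure on $\Sigma$ that induces $\rho$.
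\end{proposition}

\begin{proof}
The second statement follows from the first by Bers' theorem and Lemma~\ref{lem:cycles}(b). We prove the first by induction on the genus $k$. Choose $c\subset P$ that is not good; the empty multicurve is one choice. For fixed $k$ we use downward induction on the number of curves in $c$, for all $B$ at once.

\textbf{Case 1:} A curve of $c$ bounds a disc in $V$. Cut $V$ along this disc. Pairs of pants with a boundary curve that becomes inessential contribute zero to $Z(P)$. The others form $B$-short pants decompositions of the boundaries of the resulting handlebodies of genus at least two. These have smaller genus, and their groups inject into $K$. So $Z(P)\approx0$ by induction.

\textbf{Case 2:} No curve of $c$ bounds a disc, but $\rho$ is not injective on a component of $\Sigma\setminus c$. By the loop theorem, this component contains an essential simple curve $d$ bounding a disc, and $d$ is not peripheral. By Lemma~\ref{lem:connect}, moves with bounded sites preserving $c$ lead from $P=P_0$ to a decomposition containing $c\cup d$. Stop at the first $P_n$ containing a curve $\alpha\notin c$ for which $c\cup\alpha$ is not good. There is one, since $c\cup d$ is not good. Proposition~\ref{prop:chain}(ii) gives $Z(P)\approx Z(P_n)$, and induction gives $Z(P_n)\approx0$.

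\textbf{Case 3:} The map $\rho$ is injective on each component of $\Sigma\setminus c$. Then the group $L$ of some component has $L\cap\gamma L\gamma\ii$ non-abelian for some $\gamma\notin L$. Let $\Sigma_0$ be the complement of an open collar of $c$. A free subgroup of rank two in this intersection gives a $\pi_1$-injective map $(\Pi\times I,\Pi\times\partial I)\to(V,\Sigma_0)$, with $\Pi$ a pair of pants, that is not homotopic as a map of pairs into $\Sigma_0$. By the characteristic pair theorem \cite{JS}, it is homotopic into an embedded essential Seifert pair. As $\pi_1V$ is free, this pair is an $I$-bundle over a surface of negative Euler characteristic.

Restricting the bundle to a pair of pants in its base, we obtain an embedded $\pi_1$-injective $W=\Pi\times I$ with $W\cap\Sigma=\Pi\times\partial I\subset\Sigma_0$. The components $V_j$ of the closure of $V\setminus W$ are $\pi_1$-injective handlebodies of positive genus, and $\sum\chi(V_j)=\chi(V)+1$. So each has genus less than $k$.

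Extend $c$ to a pants decomposition, not necessarily short, in which both components of $\Pi\times\partial I$ are pairs of pants. Realize each pair of pants by a pleated map with geodesic boundary, using the same map for these two. The maps glue to a $1$-Lipschitz map $f$ from a hyperbolic structure $\sigma$ on $\Sigma$. In the cycle $f$ the two copies of $\Pi$ cancel. The other pairs of pants glue to $1$-Lipschitz maps from hyperbolic structures on those $\partial V_j$ that have genus at least two. So $f\approx0$ by induction.

The curves of $c$ have bounded $\sigma$-length, so $c$ extends to a decomposition $P'$ of bounded $\sigma$-length. Lemma~\ref{lem:connect}, Proposition~\ref{prop:chain}(i) and Lemma~\ref{lem:cycles}(b) give $Z(P)\approx Z(P')\approx f\approx0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
We may assume the hull is not planar. If $K$ is Schottky, the core is a handlebody, and Proposition~\ref{prop:handle} applies to its boundary. If $K$ is quasi-Fuchsian, the boundary is $f_+-f_-$, where $f_\pm$ are $1$-Lipschitz maps from hyperbolic surfaces inducing the same isomorphism $\rho$. Choose Bers decompositions $P_\pm$ for them. Lemmas~\ref{lem:cycles} and~\ref{lem:connect} and Proposition~\ref{prop:chain}(i), with $c$ empty, give $f_+\approx Z(P_+)\approx Z(P_-)\approx f_-$.
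\end{proof}

\section{Intersections of hulls}\label{sec:int}

We now prove Theorems~\ref{thm:main} and~\ref{thm:height}. Translates of a hull may overlap with unbounded multiplicity along bridges and inside tubes. We therefore count only near the places where the hull branches, and record branching inside a tube on the boundary of that tube. Bridges play the role of the long edges of the carriers in \cite{LM}.

Let $U(K)$ be the union of the closed $R_0$-neighborhood of $\calT(K)$ with all closures of tubes that meet it, and put $X(K)=U(K)\cap\Hull(K)$. This set is closed, and $L\le K$ implies $X(L)\subset X(K)$. Each tube is contained in $U(K)$ or disjoint from it. By Lemma~\ref{lem:bridge}(b), every $2$-deep point of $\Hull(K)$ is interior to $X(K)$.

\begin{lemma}\label{lem:marks}
Let $K$ be admissible.
\begin{enumerate}[label=(\alph*)]
\item The thick points of $X(K)$ that are not $2$-deep in $\Hull(K)$ are covered by boundedly many $K$-orbits of open unit balls.
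\item A unit ball contains a thick point of $gX(K)$ for boundedly many cosets $gK$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Lemma~\ref{lem:boundary} covers the points within $R_0$ of $\calT(K)$. Any other point $e$ lies on the boundary of a tube $T$ that comes within $R_0$ of some $x\in\calT(K)$. The segment $[e,x]$ stays within $R_0$ of $T$. By Lemma~\ref{lem:bridge}(b), $e$ is within $1/10$ of a bridge $\beta$ with an endpoint within $2R_0$ of $T$.

There are boundedly many orbits of bridges, and boundedly many such tubes for each bridge. Write $T$ as the $1$-neighborhood of a convex set, and let $\delta$ be the distance to this set along $\beta$. Then $(\sinh\delta)''\ge\sinh\delta$ in the weak sense. So the points of $\beta$ within $1/10$ of $\partial T$ lie in two intervals of bounded length.

(b) Let $y$ be the center of the ball, which we may assume is $1$-thick. Either $g\ii y$ is $1$-deep in $\Hull(K)$, or it is within $1$ of a point as in (a). Theorem~\ref{thm:cover} bounds the cosets of the first kind. Part (a) and Lemma~\ref{lem:thick} bound those of the second.
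\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
Let $x$ be the center of the ideal triangle spanned by the three points. A tube has at most two ideal points, so one of the three rays from $x$ to the vertices has a first thick point $e$. If $g\Lambda(K)$ contains the three points, then $e\in gX(K)$. Apply Lemma~\ref{lem:marks}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $C$ denotes constants depending only on $r$. Fix a representative $g$ of each double coset, and put $L=H\cap gKg\ii$. Since $G$ is discrete, $L$ acts cocompactly on $\Hull(H)\cap g\Hull(K)$. We may assume $L$ is non-abelian, and then it is admissible. Let
\[X=X(H)\cap gX(K),\]
and let $Y$ be the set of thick points of $X$ that fail to be $2$-deep in at least one of the two hulls.

Take the $H$-translates of the balls given by Lemma~\ref{lem:marks}(a) for $H$, and the $gK$-translates of those given for $K$. Let $\calB$ be the family of those that meet $Y$. It covers $Y$. Let $m_g$ be the number of its $L$-orbits. If $B_j$ is one of the balls for $H$ and $hB_j$ meets $Y$, then $B_j$ contains a thick point of $h\ii gX(K)$. The coset $h\ii gK$ determines both $g$ and $Lh$. The same reasoning applies with $H$ and $K$ exchanged, so Lemma~\ref{lem:marks}(b) gives $\sum_gm_g\le C$. It remains to prove $\rank L\le Cm_g$.

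Let $\calC$ consist of the balls of $\calB$ and the tubes whose boundary meets $Y$, and let $W_0$ be its union. Each of these tubes meets one of the balls. Each ball meets at most $C$ members of $\calC$, by Lemma~\ref{lem:thick}. So $L$ acts on the intersection graph of $\calC$ with at most $Cm_g$ orbits of vertices and edges, and with cyclic or trivial vertex stabilizers. Hence the image of $H_1(W_0/L)$ in $H_1(N_L)=H_1(L)$ has rank at most $Cm_g$.

Obtain $X'$ from $X$ by deleting $X\cap T$ for each tube $T$ with $X\cap\partial T=\emptyset$. The deleted sets are open and closed in $X$. They miss $X(L)$, since $\Hull(L)$ is connected and lies in no tube. Put $W=X'\cup W_0$.

\begin{claim}\label{cl:duality}
The map $H_1(W_0/L)\to H_1(W/L)$ is surjective.
\end{claim}

\begin{proof}
We first check that $W$ is open. Let $x\in X'\setminus W_0$. If $x$ is thick, it is $2$-deep in both hulls, and so it is interior to $X'$. If $x$ lies in a tube $T$, then $X\cap\partial T$ is non-empty and misses $Y$. It is therefore open and closed in the connected set $\partial T$. So $\partial T$ lies in both hulls, and $T\subset X'$ by convexity.

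The set $E=(X'\setminus W_0)/L$ is compact. The manifold $N_L$ is an open handlebody or the product of a closed orientable surface with a line, so it embeds in $S^3$. The open sets $W/L$ and $S^3\setminus E$ cover $S^3$ and intersect in $W_0/L$. The claim follows from the Mayer--Vietoris sequence.
\end{proof}

A bridge of $L$ lies in both hulls and starts in $X(L)\subset X'$. If it is not contained in $W$, then it leaves $X$. The point where it first does so is thick and is not interior to $X$, so it belongs to $Y$. By Lemma~\ref{lem:bridge}(a), there are at most $R_0m_g$ orbits of such bridges.

By Lemma~\ref{lem:bridge}(c), these bridges join the components of $W$ that meet $\calT(L)$ into a connected graph on which $L$ acts. So $L$ is generated by stabilizers of components of $W$ and at most $R_0m_g$ further elements. With Claim~\ref{cl:duality}, this gives $\rank H_1(L)\le Cm_g$. Since $L$ is free or an orientable surface group, $\rank L=\rank H_1(L)$.
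\end{proof}

\section{Counters}\label{sec:counter}

In this section we prove Theorem~\ref{thm:exp}. We build covers of one surface bundle that contain a product region with cross-section of area $O(n)$ and length exponential in $n$, but that grow exponentially.

Let $\ell\ge1$ and $n\ge\ell+3$. Consider a circular tape with cells indexed by $\bbZ/n$. Cell $0$ holds the symbol \emph{wall}, cells $1,\dots,\ell$ hold bits, cell $\ell+1$ holds the symbol \emph{end}, and the others are blank. A head has three modes $\mathsf L,\mathsf R,\mathsf S$. In one step, the pair formed by the symbol under the head and the mode is changed by the permutation
\begin{gather*}
(0,\mathsf R)\mapsto(1,\mathsf L)\mapsto(1,\mathsf R)\mapsto(0,\mathsf R),\qquad(\text{wall},\mathsf L)\leftrightarrow(\text{wall},\mathsf R),\\
(\text{end},\mathsf R)\mapsto(\text{end},\mathsf S)\mapsto(\text{end},\mathsf L)\mapsto(\text{end},\mathsf R),
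\end{gather*}
which fixes all other pairs. The head then moves left if its mode is $\mathsf L$, and right otherwise. Steps are invertible.

Start with all bits $0$ and the head at cell $1$ in mode $\mathsf R$. For $j\in\bbZ$, let $m_j$ be the mode before step $j$, and let $p_j\in\bbZ$ be the position lifted to the line, with $p_0=1$. The machine counts in binary until it overflows. The head then goes once around the tape in mode $\mathsf S$ and returns to the initial configuration. Thus, for some $\tau\ge1$,
\begin{equation}\label{eq:count}
0\le p_j\le\ell+1\ \text{ for }0\le j\le2^\ell,\qquad p_{j+\tau}=p_j+n\ \text{ for all }j.
\end{equation}

We record the computation along a line. The sequence $x_j=jn+p_j$ is increasing. For $x\in\bbZ$ take the least $j$ with $x_j\ge x$. Let the state $\kappa(x)$ consist of the symbol in cell $x\bmod n$ before step $j$, together with $m_j$ if $x=x_j$. Since a step is local and invertible, both $\kappa(x+n)$ and $\kappa(x-n)$ are functions of $\kappa(x-1),\kappa(x),\kappa(x+1)$. These functions do not depend on $n$ or $\ell$.

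Let $\Omega=\{\mathsf L,\mathsf R,\mathsf S,*,\circ\}$ and $X=\bbZ\times\Omega$. Define permutations of $X$ as follows:
\begin{itemize}
\item $t(x,\omega)=(x+n,\omega)$;
\item $s_\omega$ shifts $\bbZ\times\{\omega\}$ by $1$ and fixes the rest;
\item $\hat v(x,\omega)=(x,v(\kappa(x))\omega)$, for each function $v$ from states to $\Alt(\Omega)$;
\item $b$ exchanges $(x_j,m_j)$ with $(jn,*)$ for all $j$ and fixes the rest.
\end{itemize}
Regard these as elements of $\prod_{n,\ell}\mathrm{Sym}(X)$, and let $Q$ be the group generated by the finitely many elements $s_\omega,\hat v,b$.

\begin{lemma}
The element $t$ normalizes $Q$.
\end{lemma}

\begin{proof}
Let $Q_0$ be generated by the $s_\omega$ and the $\hat v$. Conjugating by $(\prod_\omega s_\omega)^{\pm1}$ gives the permutations defined by functions of $\kappa(x-1)$ or of $\kappa(x+1)$. Since $\Alt(\Omega)$ is perfect, commutators and products then give all functions of the three states, as in Barrington's theorem \cite{Bar}. So $t^{\pm1}\hat vt^{\mp1}\in Q_0$. As $t$ commutes with the $s_\omega$, it normalizes $Q_0$.

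Choose $v$ whose values fix $*$ and, at a state containing the head, take the current mode to the next one. Put $q=s_{\mathsf R}s_{\mathsf S}s_{\mathsf L}\ii\hat v\in Q_0$. Then $tq$ takes $(x_j,m_j)$ to $(x_{j+1},m_{j+1})$ and $(jn,*)$ to $(jn+n,*)$. So $tq$ commutes with $b$ and normalizes $Q_0$. Hence $tq$ normalizes $Q$, and so does $t$.
\end{proof}

\begin{lemma}\label{lem:bundle}
There are a closed hyperbolic surface bundle $M$ with group $G=F\rtimes\langle t\rangle$ and a non-injective epimorphism $F\to Q$ commuting with conjugation by $t$.
\end{lemma}

\begin{proof}
Let $\mathbf q$ be a generating tuple of $Q$. Nielsen transformations give
\[(\mathbf q,\mathbf 1)\sim(\mathbf q,t\mathbf qt\ii)\sim(\mathbf 1,t\mathbf qt\ii)\sim(t\mathbf qt\ii,\mathbf 1).\]
So conjugation by $t$ lifts to an automorphism of a finitely generated free group mapping onto $Q$. Realize it by an orientation-preserving homeomorphism of a handlebody, and let $F$ be the group of the boundary. Twists about meridians act trivially on the free group. They generate a subgroup of the mapping class group containing independent pseudo-Anosov elements, and every coset of such a subgroup contains a pseudo-Anosov element. So we may take the boundary homeomorphism to be pseudo-Anosov. Its mapping torus is hyperbolic by Thurston's theorem.
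\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Take $G$ from Lemma~\ref{lem:bundle}. It acts transitively on $X$ for each $n$ and $\ell$. Let $\theta$ denote the fibration $M\to\mathbb R/\bbZ$ and the induced map $G\to\bbZ$. Choose $e\ne1$ in the kernel of $F\to Q$, and $m$ such that $H=\langle t^m,e^m\rangle$ is Schottky. Put $\ell=\lfloor\epsilon n\rfloor$, with $\epsilon$ small and $n$ large. Unless stated otherwise, the constants below do not depend on $\epsilon$ or $n$.

By \eqref{eq:count}, each generator of $Q$ changes $x$ by at most $\ell+1$ when $1\le x/n\le2^\ell$. So a fixed $\gamma\in G$ changes $x/n$ by $\theta(\gamma)+O(\epsilon)$ when $C\le x/n\le2^\ell-C$.

Let $\hat M$ be the cover of $M$ with fiber $X$. Fix a finite good cover of $M$, a partition of unity, and paths to the basepoint. The lifts of each open set are then labeled by $X$. On the lift labeled $(x,\omega)$, take a fixed primitive of $d\theta$ plus $x/n$. In the range above, these functions differ on overlaps by constants of size $O(\epsilon)$. Patching them gives a function $h$ such that $dh-d\theta$ and its derivative are $O(\epsilon)$. Fix $\epsilon$ so small that $h$ has no critical points and its level sets are transverse to a fixed vector field transverse to the fibers. For a suitable $C$, the region $C\le h\le2^\ell-C$ is compact, so it is a product. Its level surfaces have bounded curvature and area $O(n)$.

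Follow the loop $t$ repeatedly through this region, and let $\Sigma\times I$ be the component containing the resulting path. Choose a basepoint on the path, and let $K\le G$ be the image of $\pi_1(\Sigma\times I)$. Then $K$ fixes a point of $X$, and $\rank K=O(n)$ by the Gauss--Bonnet theorem.

The loop $e^m$ lifts to a closed loop at every point of $X$. So $K$ contains $t^{mi}e^mt^{-mi}$ for at least $2^\ell/(2m)$ values of $i$. The stabilizer in $H$ of any point of $X$ is $H\cap\ker\theta$, which is freely generated by the elements $t^{mi}e^mt^{-mi}$ with $i\in\bbZ$. Mapping $H\cap K$ to the abelianization of this stabilizer gives
\[\rank(H\cap K)\ge2^\ell/(2m).\]

It remains to show that $K$ is quasi-Fuchsian. It is non-abelian, so $\Sigma$ has genus at least two. By transversality, the Euler class of the fibration evaluates to $\chi(\Sigma)$ on $\Sigma$. Thurston's inequality \cite{Thu} and the equality of the singular and embedded norms \cite{Gab} show that $\Sigma$ has least complexity among singular surfaces in its homology class in $M$. So $\Sigma$ is incompressible in $\hat M$, and $K\cong\pi_1\Sigma$.

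By Bonahon and Thurston \cite{Bon,Can}, $K$ is quasi-Fuchsian or a virtual fiber. In the second case the Schreier graph $G/K$ has linear growth, and so does its quotient $X$. But $b$ joins $(jn,*)$ to $(x_j,m_j)$, and \eqref{eq:count} gives $x_j=(1+1/\tau)jn+O(1)$, with constants now depending on $n$. So every $(x,\omega)$ with $x$ large is at distance $O(\log x)$ from $(0,*)$. Thus $X$ has exponential growth, and $K$ is quasi-Fuchsian.
\end{proof}

Two questions remain.

\begin{question}
Does Theorem~\ref{thm:main} hold for all convex cocompact subgroups of infinite covolume?
\end{question}

These are the locally quasiconvex subgroups of $\PSL$. Our argument does not cover them all, since Sections~\ref{sec:pants} and~\ref{sec:int} use that the core is a handlebody or a product.

\begin{question}
Can one take $C(r)\le\exp(r^{O(1)})$ in Theorem~\ref{thm:main}?
\end{question}

\end{document}
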